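# Almost sure global existence and scattering for Schrödinger equations with random Hermite data, up to the energy-critical power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing nonlinear Schrödinger equation on $\mathbb R^d$, with or without harmonic potential, for the random Hermite series of Poiret, Robert and Thomann. In every dimension $d\ge3$, and for every short-range power up to and including the energy-critical one, we prove that the solution is almost surely global. Without potential, it scatters. The data are large, non-radial, and may have infinite mass.

For powers larger than three, the usual probabilistic energy estimate stops at a definite regularity. We go below it with a new stochastic estimate: the random free wave can be corrected, at a small cost in energy, so that it almost vanishes near any sparse set, even one which depends on the solution. This reaches $\mathcal H^s$, $s>-1/4$, for the quintic equation on $\mathbb R^3$, and supercritical regularities for every power $p>3$ on $\mathbb R^2$.

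## 1. Introduction and results

### 1.1. Introduction

Random data entered the theory of dispersive equations with the work of Lebowitz–Rose–Speer [LRS] and Bourgain [Bo1] on Gibbs measures. Burq and Tzvetkov [BT1] then showed that randomisation gives local solutions below the scaling regularity. Whether these solutions are global is a separate question, because there is usually no invariant measure and their energy is infinite.

We consider this question for the defocusing equations
$$i\partial_tu-Hu=|u|^{p-1}u,\qquad H=-\Delta+|x|^2, \tag{1.1}$$
$$i\partial_tU+\Delta U=|U|^{p-1}U, \tag{1.2}$$
on $\mathbb R\times\mathbb R^d$, $d\ge2$. The power is any real number such that
$$1+\tfrac2d<p\le1+\tfrac4{d-2}\qquad(2<p<\infty\text{ if }d=2). \tag{1.3}$$

Poiret, Robert and Thomann [PRT] introduced measures on $L^2(\mathbb R^d)$ for which (1.1) is almost surely locally well-posed, for every odd $p$. Their global results are more restricted. For (1.1) they treat the cubic equation, with data in $\mathcal H^s$, where $s>0$ if $d=2$ and $s>1/6$ if $d=3$. For (1.2) they obtain scattering on a set of positive measure made of small data. Our aim is to prove global results with probability one throughout the range (1.3).

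Let $(\varphi_n)$ be an orthonormal basis of $L^2(\mathbb R^d)$ with $H\varphi_n=\lambda_n\varphi_n$, and let $\|u\|_{\mathcal H^s}=\|H^{s/2}u\|_{L^2}$. Let $(g_n)$ be independent, identically distributed real random variables with $\mathbb E\,e^{\theta g_n}\le e^{c\theta^2}$ for all $\theta\in\mathbb R$. Given $\gamma=\sum c_n\varphi_n\in\mathcal H^s$, let $\mu_\gamma$ be the law of $\sum c_ng_n\varphi_n$. Put
$$I(j)=\{n:2j\le\lambda_n<2j+2\},\qquad J(j)=\{n:2^j\le\lambda_n<2^{j+1}\}.$$
Two conditions on $\gamma$ appear in [PRT]:
$$|c_k|^2\le\frac C{\#I(j)}\sum_{n\in I(j)}|c_n|^2\quad\text{for all }j\text{ and }k\in I(j), \tag{1.4}$$
$$|c_k|^2\le\frac C{\#J(j)}\sum_{n\in J(j)}|c_n|^2\quad\text{for all }j\text{ and }k\in J(j). \tag{1.5}$$
We write $\mu_\gamma\in\mathcal M^s$ if one of them holds, and $\mu_\gamma\in\mathcal M^s_{\rm dy}$ if (1.5) holds. The sequences $c_n=\lambda_n^{-\theta}$ satisfy both.

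### 1.2. Main results

Set $\alpha=d(p-1)/2>1$ and
$$s_*=\max\Big\{1,\ 3-p,\ 2-\frac2{p-1},\ \frac{d+2}{2p}\Big\}-\frac d2 .$$
If $d\ge3$, then $s_*<0$, except for $(d,p)=(3,5)$, where $s_*=0$. For the energy-critical power in dimension $d\ge4$ we have $s_*=-1$. Uniqueness below refers to a Strichartz space $X$ at the level of $\mathcal H^1$, defined in Section 4.

#### 1.2.1. Global existence with harmonic potential

**Theorem 1.1.** *Assume (1.3). Let $s_*<s<1$ and $\mu\in\mathcal M^s$. There is a set $\Sigma\subset\mathcal H^s$ with $\mu(\Sigma)=1$ such that:*

1. *For $u_0\in\Sigma$, equation (1.1) has a unique global solution with $u-e^{-itH}u_0\in C(\mathbb R;\mathcal H^1)\cap X_{\rm loc}$.*
2. *The flow maps $\Sigma$ onto itself.*
3. *There is $c>0$ such that $\|u(t)-e^{-itH}u_0\|_{\mathcal H^1}\le C(u_0)(1+|t|)^c$ for all $u_0\in\Sigma$ and $t\in\mathbb R$.*

#### 1.2.2. Scattering without potential

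**Theorem 1.2.** *Under the same assumptions, for every $u_0\in\Sigma$, equation (1.2) has a unique global solution with $U-e^{it\Delta}u_0\in C(\mathbb R;\mathcal H^1)\cap X_{\rm loc}$. Moreover:*

1. *If $p\ge1+4/d$, there are $u_\pm\in\mathcal H^1$ such that $\|e^{-it\Delta}U(t)-u_0-u_\pm\|_{\mathcal H^1}\to0$ as $t\to\pm\infty$.*
2. *If $p<1+4/d$, there are $u_\pm\in L^2$ such that*
$$\|U(t)-e^{it\Delta}(u_0+u_\pm)\|_{L^2}\le C(u_0)|t|^{-(\alpha-1)/2}\qquad\text{for }\pm t\ge1. \tag{1.6}$$

For $d=2$ and $2<p<3$ we have $s_*=0$, and we can reach the endpoint. This is the case in which [PRT, Theorem 1.4] gives positive probability.

**Theorem 1.3.** *Let $d=2$, $2<p<3$ and $\mu\in\mathcal M^0$. For $\mu$-almost every $u_0$, the global $L^2$ solution of (1.2) satisfies (1.6).*

#### 1.2.3. Below the threshold of the energy method

When $p>3$, the term $2-2/(p-1)$ in $s_*$ is the limit of estimates which use only the size of the random wave. It excludes $L^2$ data for the quintic equation on $\mathbb R^3$. For $d=2$ it gives only the scaling exponent $s_c=1-2/(p-1)$. The next theorem removes this obstruction.

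**Theorem 1.4.** *Let $s<1$ and $\mu\in\mathcal M^s_{\rm dy}$. The conclusions of Theorems 1.1 and 1.2 hold in each of the following cases:*

1. *$d=3$, $p=5$ and $s>-\frac14$;*
2. *$d=2$, $p>3$ and $s>\max\big\{\frac12-\frac1{p-1},\ 1-\frac4{p-1}\big\}$. This bound is smaller than $s_c$.*

In particular, for every $d\ge3$ and every $p$ in (1.3), there is $\theta<d/2$ such that the Gaussian series $\sum g_n\lambda_n^{-\theta}\varphi_n$ almost surely gives a global solution of (1.1) and a scattering solution of (1.2). This series has infinite mass almost surely.

The lower bound in (1.3) is necessary for scattering [Ba]. Beyond the upper bound, smooth defocusing solutions can blow up [MRRS]; on a torus this can happen with positive probability for Gaussian data [OA]. We claim nothing in that range. We also do not reach $L^2$ when $d=2$ and $p>3$.

Let us compare with earlier large data results. Almost sure global theories based on Gibbs measures for $H$ were developed for $d=1$ in [BTT, BTh], and for radial data in [De, La]. Shen and Wu [SW] proved mass-subcritical scattering for $L^2$ data with a narrowed randomisation in space. For the energy-critical equation, almost sure scattering was obtained for $d=4$ in [KMV, DLM] (radial data) and in [Sp]. Almost sure global existence was obtained for $d=5,6$ in [OOP].

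The closest result is that of Shen, Soffer and Wu [SSW], who prove energy-critical scattering for $d=3,4$ at any regularity. Their randomisation is narrowed according to the regularity and gains as many derivatives as needed. Here the gain is fixed and equal to $d/2$, so the two regularity ranges are not comparable. We know of no earlier result covering all dimensions and the whole range (1.3).

Several parts of the proof are borrowed. The energy method is due to Burq–Tzvetkov [BT2], and we use it with the high-low splitting of Bourgain [Bo2]. The energy which contains the full potential term, and the exponent $2-2/(p-1)$, have their counterparts in [OP, SX, OOP]. The perturbative treatment of the critical power follows Pocovnicu [Po]. The mass-subcritical scattering argument is that of Tsutsumi–Yajima [TY].

The new ingredient is Proposition 2.2. The energy which the solution takes from a free wave $y$ is a boundary term, controlled by $\|y\|_{\mathcal H^1}$. We may therefore subtract from the random wave any free wave of small energy. We choose it so that the difference is negligible wherever the solution concentrates. The construction is related to the restricted isometry property [CT] and to Kashin representations [LV].

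### 1.3. Notations and plan of the paper

The letters $N,M,n$ denote dyadic integers, except when $n$ indexes the basis. We write $P_N$ for the spectral projector of $H$ on $[N^2,4N^2)$. A *free wave* is a function $e^{-itH}\phi$; it is $2\pi$-periodic in time. We set
$$F(z)=|z|^{p-1}z,\qquad Dw=|\nabla w|+\langle x\rangle|w|,\qquad a(x)=\langle x\rangle^{-\sigma},$$
where $\sigma<s+d/2$ will be fixed later. Note that $\|Dw\|_2\approx\|w\|_{\mathcal H^1}$. Implicit constants may depend on the initial datum, but never on $N$ or on the truncation parameters.

Section 2 contains the stochastic estimates, and Section 3 the energy estimates. The theorems are proved in Section 4.

## 2. Stochastic estimates

Write $f_N=e^{-itH}P_Nu_0$, and assume $s>-d/2$. This section proves two results. The first is a pointwise form of [PRT, Proposition 2.1].

**Proposition 2.1.** *Let $\mu\in\mathcal M^s$ and $\sigma<s+d/2$. For $\mu$-almost every $u_0$ and all multi-indices $\nu,\nu'$,*
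$$\sup_N\,N^{\sigma-|\nu|-|\nu'|}\|x^{\nu}\partial^{\nu'}f_N\|_{L^\infty(\mathbb R\times\mathbb R^d)}<\infty. \tag{2.1}$$

It follows that any partial sum $f$ of $\sum f_N$ satisfies, uniformly,
$$|f|\lesssim a\quad\text{if }\sigma>0,\qquad Df\lesssim\langle x\rangle a\quad\text{if }\sigma>1. \tag{2.2}$$

For the second result, fix $\varepsilon\in(0,1)$ and let $N_1$ be the smallest dyadic integer with $N_1\ge N^{1+\varepsilon}$.

**Proposition 2.2.** *Let $\mu\in\mathcal M^s_{\rm dy}$ and $\sigma<s+d/2$. For $\mu$-almost every $u_0$ there is $K$ with the following property. For every $N$ and every finite set $S\subset\mathbb R\times\{|x|\le2N_1\}$, there is a free wave $y=P_Ny$ such that, with $z=f_N-y$:*

1. *$\|y\|_{L^2_x}\le KN^{-\sigma-d/2}(\#S)^{1/2}$.*
2. *For $|x|\le N_1$ we have $|z|+N^{-1}|\nabla z|+N^{-2}|Hz|\le KN^{-\sigma}$. For $|x|\ge N_1$ we have $Dz+|Hz|\le KN^{-3}\langle x\rangle^{-d-1}$.*
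3. *$|Hz(t,x)|\le KN^{-1}$ if $|t-t'|\le N_1^{-2}$ and $|x-x'|\le\sqrt d\,N_1^{-1}$ for some $(t',x')\in S$.*

The exceptional set does not depend on $S$. We may therefore choose $S$ in terms of the nonlinear solution.

### 2.1. Deterministic estimates of the spectral function

Let $A=x^\nu\partial^{\nu'}$ and $k=|\nu|+|\nu'|$. Then
$$\sup_x\sum_{n\in I(j)}|A\varphi_n(x)|^2\lesssim j^{k+d/2-1}. \tag{2.3}$$
For $k=0$ this is the bound of Thangavelu and Karadzhov recalled in [PRT, (2.2)]. In general, the sum is the supremum of $|Aw(x)|^2$ over unit vectors $w$ of one eigenspace. Since $A$ is a polynomial in the creation and annihilation operators, $Aw$ has norm $O(j^{k/2})$ and lies in a sum of at most $2k+1$ neighbouring eigenspaces. This gives (2.3).

Summing over $j\approx N^2$, we find that every free wave $w=P_Nw$ satisfies
$$|\partial_t^lAw(t,x)|\lesssim N^{2l+k+d/2}\|w\|_{L^2_x}. \tag{2.4}$$

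### 2.2. Proof of Proposition 2.1

Put $\sigma_0=s+d/2$. Each of (1.4) and (1.5) implies
$$\sum_jj^{s+d-1}\max_{n\in I(j)}|c_n|^2<\infty. \tag{2.5}$$
By (2.3), for fixed $(t,x)$ the variable $Af_N(t,x)$ is subgaussian with variance proxy $O(N^{2k-2\sigma_0})$. Hence it exceeds $N^{k-\sigma}$ with probability at most $C\exp(-cN^{2(\sigma_0-\sigma)})$.

Almost surely $\|f_N\|_2\lesssim N^{-s}$. By (2.4) and periodicity, the supremum of $|Af_N|$ is then determined, up to $O(N^{k-\sigma})$, by its values on a fixed grid of $O(N^C)$ points. A union bound and the Borel–Cantelli lemma conclude the proof. ∎

### 2.3. Proof of Proposition 2.2

Fix an integer $k$, large in terms of $\varepsilon,\sigma,d$. Let $\mathcal G$ be the set of points of $N_1^{-2}\mathbb Z\times N_1^{-1}\mathbb Z^d$ with $0\le t\le2\pi$ and $|x|\le3N_1$. On the range of $P_N$, consider the linear forms
$$\phi\longmapsto N^{-2l-|\nu|}\,\partial_t^l\partial_x^\nu(e^{-itH}\phi)(q),\qquad q\in\mathcal G,\quad l+|\nu|\le k.$$
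They form a family $\mathcal L$ with $O(N^C)$ elements. We identify each of them with a vector, of norm at most $C_0N^{d/2}$ by (2.4). For $\mathcal S\subset\mathcal L$, let $\Pi_{\mathcal S}$ be the orthogonal projector on the span of $\mathcal S$. Write $\phi=P_Nu_0$.

*Step 1.* Almost surely there is $K_0$ such that, for all $N$ and all $\mathcal S\subset\mathcal L$,
$$\|\Pi_{\mathcal S}\phi\|_2^2\le\tau\,\#\mathcal S,\qquad\tau=K_0N^{-2\sigma-d}. \tag{2.6}$$
Indeed, (1.5) gives $|c_n|\lesssim N^{-\sigma_0-d/2}$ for $\lambda_n\approx N^2$. So, for any unit vector $e$, the variable $\langle\phi,e\rangle$ is subgaussian with variance proxy $O(N^{-2\sigma_0-d})$. If $\#\mathcal S=m$, the unit sphere of the span of $\mathcal S$ has a $\frac12$-net with at most $25^m$ points. Therefore
$$\mathbb P\big(\|\Pi_{\mathcal S}\phi\|_2^2>mN^{-2\sigma-d}\big)\le C\,25^m\exp\big(-cmN^{2(\sigma_0-\sigma)}\big).$$
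There are at most $(CN^C)^m$ such sets $\mathcal S$. Summing over $m\ge1$ and using Borel–Cantelli, we obtain (2.6).

*Step 2.* Reduce the points of $S$ modulo $2\pi$ in time, and attach to each a nearest point of $\mathcal G$. Let $\mathcal S$ consist of all the forms based at these grid points. It has $m_0\lesssim\#S$ elements.

As long as some $\ell\in\mathcal L$ satisfies
$$|\ell(\phi-\Pi_{\mathcal S}\phi)|^2>2\tau C_0^2N^d,$$
add $\ell$ to $\mathcal S$. Each addition increases $\|\Pi_{\mathcal S}\phi\|_2^2$ by more than $2\tau$. After $j$ additions, (2.6) gives $2\tau j\le\tau(m_0+j)$. The process therefore stops after at most $m_0$ steps.

For the final set $\mathcal S$, put $y=e^{-itH}\Pi_{\mathcal S}\phi$. Then (2.6) gives (1). Moreover, every form in $\mathcal L$ is $O(N^{-\sigma})$ on $z(0)$, and those based at the points attached to $S$ vanish on $z(0)$.

*Step 3.* We have $\|z\|_2\le\|\phi\|_2\lesssim N^{-s}$ and $Hz=i\partial_tz$. Expand $z$, $\nabla z$ and $\partial_tz$ at a grid point, using the derivatives of $z$ of order at most $k$. On a box of size $O(N_1^{-2})\times O(N_1^{-1})$, the Taylor remainders are $O(N^{C-\varepsilon k})$ by (2.4). For $k$ large this proves (3) and the first part of (2).

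Finally, (2.4) gives $Dz+|Hz|\lesssim_mN^C(N/|x|)^m$ for every $m$, with $C$ independent of $m$. This proves the second part of (2). ∎

## 3. Energy estimates

### 3.1. The a priori bound

For $|t|<\pi/4$ and $t'=\frac12\tan2t$, the lens transform is
$$(\mathscr Lu)(t',x)=(1+4t'^2)^{-d/4}\,u\Big(t,\frac x{\sqrt{1+4t'^2}}\Big)\,e^{i|x|^2t'/(1+4t'^2)}.$$
It satisfies $e^{-it'\Delta}(\mathscr Lu)(t')=e^{itH}u(t)$. It maps solutions of
$$i\partial_tu-Hu=b(t)F(u) \tag{3.1}$$
to solutions of the equation without potential whose coefficient is $b(t)\cos(2t)^{2-\alpha}$; see [PRT, Ca]. It is thus enough to study (3.1) in two cases.

- **Case A**, which is (1.1): $b=1$ on $J=\mathbb R$.
- **Case B**, which is (1.2): $b=\cos(2t)^{\alpha-2}$ on $J=(-\pi/4,\pi/4)$. Here $b$ is integrable, because $\alpha>1$.

For data in $\mathcal H^1$, equation (3.1) has a solution on all of $J$, locally in the Strichartz spaces, and it obeys the usual energy law. See [Cz] for subcritical powers. For the critical power, see [Ja] in Case A and [CKSTT, RV, Vi] in Case B.

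For Theorems 1.1 and 1.2, fix $\sigma$ with $s_*+d/2<\sigma<s+d/2$. For Theorem 1.4, fix $\sigma<s+d/2$ such that
$$\max\Big\{\frac32-\frac1{p-1},\ 2-\frac{d+2}\alpha\Big\}<\sigma<2-\frac2{p-1}. \tag{3.2}$$
In all cases $\sigma>1$, $\sigma p>1+d/2$ and $\sigma(p+1)>d$. Hence $\langle x\rangle a^p\in L^2$ and $a\in L^{p+1}$.

Let $\Sigma_0$ be the set of elements of $\mathcal H^s$ which satisfy (2.1). For Theorem 1.4 we also require the conclusion of Proposition 2.2, with the $\varepsilon$ chosen in Section 3.3. Set $\Sigma=\Sigma_0+\mathcal H^1$. This set has full measure. It is invariant under $e^{-itH}$ and under complex conjugation.

Fix $u_0=u_0^\sharp+v_0$ with $u_0^\sharp\in\Sigma_0$ and $v_0\in\mathcal H^1$. From now on $f_N=e^{-itH}P_Nu_0^\sharp$. Let $u_n$ be the solution of (3.1) with datum $P_{\le n}u_0^\sharp+v_0$, and put $w_n=u_n-\sum_{N\le n}f_N$.

**Proposition 3.1.** *The following bounds hold uniformly in $n$.*

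1. *In Case A, $\|w_n(t)\|_{\mathcal H^1}\lesssim(1+|t|)^c$.*
2. *In Case B with $\alpha\ge2$, $\|w_n(t)\|_{\mathcal H^1}\lesssim1$.*
3. *In Case B with $\alpha<2$, $\|w_n(t)\|_{\mathcal H^1}^2\lesssim b(t)$ and $\|w_n(t)\|_{p+1}\lesssim1$.*

Given a dyadic $N_0$, write
$$u=u_n,\qquad f=\sum_{N_0<N\le n}f_N,\qquad v=u-f,$$
with $f=0$ if $n\le N_0$. The difference $v-w_n$ is $O(N_0^{1-s})$ in $\mathcal H^1$ and $O(1)$ in $L^{p+1}$. For a large constant $C_1$, define
$$\mathcal P=C_1+\frac1{p+1}\int\big(|u|^{p+1}-|f|^{p+1}\big)\approx1+\|v\|_{p+1}^{p+1},\qquad\mathcal E=\frac12\|v\|^2_{\mathcal H^1}+b\,\mathcal P.$$
Then $\mathcal E(0)\lesssim N_0^{2-2s}$. For every Schwartz free wave $y$,
$$\frac d{dt}\langle v,Hy\rangle=-ib\,\langle F(u),Hy\rangle. \tag{3.3}$$
This identity with $y=f$, together with the energy law for $u$, gives
$$\mathcal E'=b'\,\mathcal P+b\operatorname{Re}\langle F(u)-F(f),-iHf\rangle. \tag{3.4}$$

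### 3.2. The case $s>s_*$

Let $Y=1+\|v\|^2_{\mathcal H^1}+\|v\|_{p+1}^{p+1}$.

**Lemma 3.2.** *There is $\kappa>0$ such that $|\langle F(v+f)-F(f),Hf_N\rangle|\lesssim N^{-\kappa}Y$.*

*Proof.* We call a term acceptable if it is $O(N^{-\kappa}Y)$ for some $\kappa>0$. The assumption on $\sigma$ says that the four numbers
$$1-\sigma,\qquad3-p-\sigma,\qquad2-\tfrac2{p-1}-\sigma,\qquad1+\tfrac d2-\sigma p$$
are negative. Put $G=F(v+f)-F(f)$ and $\rho=\langle x/N\rangle^{-m}$, with $m$ large. For $r\ge0$ we have $\|\rho\langle x\rangle^{-r}\|_2\lesssim(1+N^{d/2-r})\log2N$.

Split $G$ into its mollification at scale $1/N$ and the remainder, and integrate by parts once in the first piece. With $\delta_hG=G(\cdot+h)-G$, estimate (2.1) gives
$$|\langle G,Hf_N\rangle|\lesssim N^{2-\sigma}\sup_{|h|\le1/N}\int\rho\,|\delta_hG|+\int|x|^2|f_N||G|.$$
Let $V=|v|+|v(\cdot+h)|$. By (2.2),
$$|G|\lesssim(a+|v|)^{p-1}|v|,\qquad|\delta_hG|\lesssim(a+V)^{p-1}|\delta_hv|+\Theta|v|,$$
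where
$$\Theta=(N^{-1}\langle x\rangle a)^{p-1}\ \text{ if }p\le2,\qquad\Theta=N^{-1}\langle x\rangle a\,(a+|v|)^{p-2}\ \text{ if }p>2.$$
The function $Z=N|\delta_hv|+\langle x\rangle|v|$ satisfies $\|Z\|_2^2\lesssim Y$. Hence
$$N^{1-\sigma}\int\rho\,a^{p-1}Z\lesssim\big(N^{1-\sigma}+N^{1+d/2-\sigma p}\big)(\log2N)\,Y \tag{3.5}$$
is acceptable. We also use $|x||f_N|\lesssim N^{1-\sigma}\rho$.

*The case $p\le2$.* Here $(a+V)^{p-1}\lesssim a^{p-1}+a^{p-2}V$ and $\rho a^{p-2}\lesssim\langle x\rangle(1+N^{\sigma(2-p)-1})$. The terms without $\Theta$ are thus bounded by (3.5) and by
$$N^{1-\sigma}\int\rho\,a^{p-2}VZ\lesssim\big(N^{1-\sigma}+N^{-\sigma(p-1)}\big)Y.$$
The term with $\Theta$ is at most
$$N^{3-p-\sigma}\|\langle x\rangle v\|_2\,\big\|\rho\langle x\rangle^{(1-\sigma)(p-1)-1}\big\|_2\lesssim\big(N^{3-p-\sigma}+N^{1+d/2-\sigma p}\big)(\log2N)\,Y.$$

*The case $p>2$.* Distinguishing $|v|\le a$, $a\le|v|\le1$ and $|v|\ge1$, we find
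$$N\Theta|v|\lesssim a^{p-1}\langle x\rangle|v|+\langle x\rangle|v|^2+|v|^{p+1}.$$
So the term with $\Theta$ is acceptable. In view of (3.5), it remains to bound
$$N^{2-\sigma}\int V^{p-1}|\delta_hv|\qquad\text{and}\qquad\int|x|^2|f_N||v|^p.$$
Let $\theta=2/(p-1)$, so that $\frac\theta2+\frac{p-\theta}{p+1}=1$. Since $|x|^2|f_N|\lesssim N^{2-\theta-\sigma}|x|^\theta$, Hölder's inequality bounds the second expression by $N^{2-\theta-\sigma}Y$.

If $p\le3$, then $\|V^{p-1}\|_2^2\lesssim Y$, and the first expression is $O(N^{1-\sigma}Y)$. If $p>3$, then $\theta<1$ and $V^{p-1}|\delta_hv|\le V^{p-\theta}|\delta_hv|^\theta$. Hölder's inequality again gives $N^{2-\theta-\sigma}Y$. ∎

*Proof of Proposition 3.1 for $s>s_*$.* By time reversal we may take $t\ge0$.

In Case A, (3.4) and Lemma 3.2 give $\mathcal E'\lesssim N_0^{-\kappa}\mathcal E$. On $[0,T]$ we choose $N_0\approx(1+T)^{1/\kappa}$, which proves (1).

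In Case B take $N_0=1$. If $\alpha\ge2$, then $b\le1$ and $b'\le0$, so $\mathcal E'\lesssim bY\lesssim\mathcal E$. If $\alpha<2$, then $b\ge1$ and $b'\ge0$, so
$$(\mathcal E/b)'=-\frac{b'}{2b^2}\|v\|_{\mathcal H^1}^2+\operatorname{Re}\langle F(u)-F(f),-iHf\rangle\le CY\lesssim b\cdot(\mathcal E/b). \tag{3.6}$$
Since $b$ is integrable, $\mathcal E/b$ is bounded. ∎

### 3.3. The case of Theorem 1.4

Here $p>3$, so that $\alpha>2$, $b\le1$, and $b$ is nonincreasing in $|t|$. We also have $\sigma(p+1)>d+2$. Let $T\ge1$ in Case A and $T=\pi/4$ in Case B. Define
$$\mathbf e=|\nabla v|^2+\langle x\rangle^2|v|^2+b|v|^{p+1},\qquad E=1+\sup_{|t|<T}\int\mathbf e\,dx.$$
This quantity is finite, by the energy law for $u_n$.

**Lemma 3.3.** *There is $\kappa>0$ such that, for all large $N$ and all $|t|<T$,*
$$\Big|\int_0^tb\,\langle F(u),Hf_N\rangle\,dt'\Big|\lesssim N^{-\kappa}TE.$$

*Proof.* We may take $t\ge0$. Put $\beta=b^{1/p}$ and $W=\beta u$. Then
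$$bF(u)=F(W),\qquad|W|\le\beta|v|+C,\qquad|\beta v|^{p+1}\le\mathbf e,\qquad\|W\|_{p+1}^{p+1}\lesssim E.$$
For a small $\varepsilon>0$, define two amplitudes by
$$A_0^{(p-3)/2}=N^{\sigma-1-3\varepsilon},\qquad A_1=N^{2-\sigma+\varepsilon}.$$
By (3.2) we have $A_0\le A_1$. For each dyadic $\lambda\in[A_0/2,A_1]$, let $M=M(\lambda)$ be the smallest dyadic integer such that
$$M\ge N_1\qquad\text{and}\qquad M^2\ge\lambda^{p-2}A_1.$$
Note that $\lambda^{p-1}\le M^2$.

*Step 1: heavy cells.* Fix $\lambda$. We consider the cells $Q=I\times B$, where $I=[kM^{-2},(k+1)M^{-2})$ with $0\le kM^{-2}<T$, and $B\subset\{|x|\le2N_1\}$ is a dyadic cube of side $1/M$. Let $I^*$ be the union of $I$ and the preceding interval, intersected with $(-T,T)$. For a small constant $\eta$, we call $Q$ *$\lambda$-heavy* if
$$\int_{I^*\times B}\mathbf e\ge\eta\,\lambda^{p+1}M^{-d-2}.$$
There are $O(TE\,M^{d+2}\lambda^{-p-1})$ such cells.

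Let $S$ contain one point of each $\lambda$-heavy cell, for all $\lambda$. Up to bounded terms, $\log(M(\lambda)^{d+2}\lambda^{-p-1})$ is a convex function of $\log\lambda$. It is therefore enough to estimate it at the two endpoints.

At $\lambda\approx A_0$, the upper bound in (3.2) gives $M=N^{1+O(\varepsilon)}$. At $\lambda\approx A_1$, it gives $M=N^{(2-\sigma)(p-1)/2+O(\varepsilon)}$. Up to $O(\varepsilon)$, the corresponding powers of $N$ in $M^{d+2}\lambda^{-p-1}$ are
$$d+2-\frac{2(\sigma-1)(p+1)}{p-3}\qquad\text{and}\qquad(2-\sigma)(\alpha-2).$$
The two lower bounds in (3.2) say exactly that these numbers are smaller than $d+2\sigma-2$. Hence, if $\varepsilon$ is small enough,
$$\#S\lesssim TE\,N^{d+2\sigma-2-2\varepsilon}. \tag{3.7}$$

*Step 2: the other cells.* We claim that if $Q=I\times B$ is not $\lambda$-heavy, then for all $t\in I$ with $t<T$,
$$\big|\{x\in B:|W(t,x)|>\lambda\}\big|\lesssim\lambda^{-2}M^{-2}\int_B\mathbf e(t,x)\,dx. \tag{3.8}$$
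Let $\psi$ be a standard bump function adapted to $B$, with integral one, and let $m(t)=\int v\psi$. The equation for $v$ and the bound $|x|\lesssim M$ on $B$ give
$$\beta|m'|\lesssim M^d\int_B\big(M\mathbf e^{1/2}+\mathbf e^{p/(p+1)}+1\big)dx.$$
By Hölder's inequality and $\lambda^{p-1}\le M^2$,
$$\int_{I^*}\beta|m'|\,dt\lesssim\eta^{1/2}M^{-1}\lambda^{(p+1)/2}+\eta^{p/(p+1)}M^{-2}\lambda^p+1\lesssim\eta^{1/2}\lambda+1.$$

At some time $t_1$ in the interval preceding $I$, we have $M^d\int_B\mathbf e\le\eta\lambda^{p+1}$. At that time $\beta|m|\lesssim\eta^{1/(p+1)}\lambda$. Moreover $\beta(t)\lesssim\beta(t')$ for $t_1\le t'\le t$. It follows that $\beta(t)|m(t)|\le\lambda/4$, if $\eta$ is small and $N$ is large.

Thus $|W|>\lambda$ forces $|v-m(t)|\ge\lambda/2$. The inequalities of Poincaré and Chebyshev now give (3.8).

*Step 3: the corrector.* Apply Proposition 2.2 to $S$, and write $f_N=y+z$. By (3.3) and (3.7),
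$$\Big|\int_0^tb\,\langle F(u),Hy\rangle\,dt'\Big|\lesssim E^{1/2}\|y\|_{\mathcal H^1}\lesssim E^{1/2}N^{1-\sigma-d/2}(\#S)^{1/2}\lesssim N^{-\varepsilon}T^{1/2}E.$$
It remains to estimate $\int_0^t\langle F(W),Hz\rangle\,dt'$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write $F(W)=F_0+F_1$ with $F_0=\chi(|W|/A_0)F(W)$.

*Step 4: large amplitudes.* The function $F_1$ vanishes where $|W|\le A_0$. On the heavy cells, and for $|x|\ge N_1$, we have $|Hz|\lesssim N^{-1}$. These regions contribute $O(N^{-1}TE)$.

Elsewhere $|Hz|\lesssim N^{2-\sigma}$. The set $\{|W|>A_1\}$ contributes
$$O(N^{2-\sigma}A_1^{-1}TE)=O(N^{-\varepsilon}TE).$$
By (3.8), each set $\{\lambda<|W|\le2\lambda\}$ contributes
$$O\big(N^{2-\sigma}\lambda^{p-2}M(\lambda)^{-2}TE\big)=O(N^{-\varepsilon}TE).$$
There are $O(\log N)$ values of $\lambda$.

*Step 5: small amplitudes.* Integration by parts gives $|\langle F_0,Hz\rangle|\lesssim\int DF_0\,Dz$. We have $DW\lesssim Dv+\langle x\rangle a$. If $|v|\ge a$, then $\langle x\rangle a\le Dv$. Otherwise $|W|\lesssim a$. Hence
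$$DF_0\lesssim A_0^{(p-3)/2}|W|^{(p+1)/2}Dv+\langle x\rangle a^p.$$
For $|x|\le N_1$ we have $Dz\lesssim N^{1-\sigma+\varepsilon}$. This region contributes, at each time, at most
$$CN^{1-\sigma+\varepsilon}\Big(N^{\sigma-1-3\varepsilon}E+\big(1+N_1^{d+1-\sigma p}\big)\log N\Big)\lesssim N^{-\varepsilon}E.$$
Here we used $\sigma>1$ and $\sigma(p+1)>d+2$, with $\varepsilon$ small. The region $|x|\ge N_1$ contributes $O(N^{-1}E)$, by Proposition 2.2(2).

The lemma follows with $\kappa=\varepsilon/2$. ∎

*Proof of Proposition 3.1 in the setting of Theorem 1.4.* Integrate (3.4) from $0$ to $t$. The term containing $b'$ is nonpositive. The term containing $F(f)$ is $O(1)$: it is the integral of $b$ against a multiple of $\frac d{dt}\|f\|_{p+1}^{p+1}$, and $b$ is bounded and monotone between $0$ and $t$. Summing Lemma 3.3 over $N>N_0$, we obtain
$$E\lesssim N_0^{2-2s}+TN_0^{-\kappa}E.$$
Taking for $N_0$ a large multiple of $T^{1/\kappa}$ proves the proposition. ∎

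### 3.4. The endpoint in dimension two

**Lemma 3.4.** *Let $d=2$, $2<p<3$ and $\mu\in\mathcal M^0$. Take $u_0^\sharp=u_0$ and $v_0=0$. For almost every $u_0$, Proposition 3.1(3) holds along a subsequence of $n$.*

*Proof.* Take $\sigma=1-\varepsilon$, $f=\sum_{N\le n}f_N$ and $v=w_n$. We still have $|f|\lesssim a$ and $a\in L^{p+1}$, so $\mathcal E$ can be defined as before.

Let $r=2/\varepsilon$ and $\frac1q+\frac1r=\frac12$. Put
$$\Gamma_n(t)=\big\|\langle x\rangle^{-2\varepsilon}\big(Df+(Df)^2\big)\big\|_{L^r_x}.$$
By (2.3) and (2.5), all moments of $Df(t,x)$ are bounded, uniformly in $t$, $x$ and $n$. So $\mathbb E\|\Gamma_n\|^r_{L^r(J)}\lesssim1$. By Fatou's lemma, $\|\Gamma_n\|_{L^r(J)}$ is almost surely bounded along a subsequence.

We integrate by parts and use $|v|\le a\langle x\rangle|v|\le a\,Dv$. This gives
$$|\langle F(u)-F(f),Hf\rangle|\lesssim\int(a+|v|)^{p-1}Dv\,\big(Df+(Df)^2\big)\lesssim Y^{1/2}\,\Gamma_n\,\big\|\langle x\rangle^{2\varepsilon}(a+|v|)^{p-1}\big\|_q.$$
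As $\varepsilon\to0$, the exponent $q(p-1)$ tends to $2p-2$, which lies in $(2,p+1)$. For small $\varepsilon$ we therefore have $\langle x\rangle^{2\varepsilon}a^{p-1}\in L^q$ and, by Young's inequality,
$$\langle x\rangle^{2\varepsilon q}|v|^{q(p-1)}\lesssim\langle x\rangle^2|v|^2+|v|^{p+1}.$$
The last norm is thus $O(Y^{1/2})$, and (3.6) becomes $(\mathcal E/b)'\lesssim\Gamma_nb\cdot(\mathcal E/b)$. Since $b\in L^{r'}(J)$ for small $\varepsilon$, Gronwall's lemma applies. ∎

## 4. Global well-posedness and scattering

Let $r_0=2(d+2)/d$. Put $p_*=1+4/(d-2)$ if $d\ge3$, and $p_*=p+1$ if $d=2$. Let $q_*=(p_*-1)(d+2)/2$.

For an interval $I$, let $\mathcal S(I)$ be the intersection of $L^\infty_tL^2_x$, of $L^{r_0}_{t,x}$ and, if $d\ge3$, of the admissible Strichartz space with time exponent $q_*$. We define
$$\|w\|_{X(I)}=\|Dw\|_{\mathcal S(I)},\qquad\mathcal N(I)=L^1_tL^2_x+L^{r_0'}_{t,x}.$$
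The inequalities of Sobolev and Hölder give, for $|I|\le1$,
$$\|w\|_{L^{q_*}_{t,x}}\lesssim\|w\|_{X(I)},\qquad\big\||w|^{p_*-1}h\big\|_{\mathcal N(I)}\le\|w\|^{p_*-1}_{L^{q_*}_{t,x}}\|h\|_{\mathcal S(I)}.$$
We use the Strichartz estimates for $H$ at the levels of $L^2$ and $\mathcal H^1$, as recalled in [PRT, Section 3.1].

### 4.1. Uniform Strichartz bounds

**Lemma 4.1.** *Let $I\subset J$ be compact, or let $I=J$ in Case B with $\alpha\ge2$. Then $\sup_n\|w_n\|_{X(I)}<\infty$.*

*Proof.* Write $w=w_n$ and $f=\sum_{N\le n}f_N$. By Proposition 3.1, $\|w(t)\|_{\mathcal H^1}\le R$ on $I$, with $R$ independent of $n$. Distinguishing $|w|\ge a$ and $|w|\le a$, we deduce from (2.2) that
$$D\big(F(w+f)\big)\lesssim(1+|w|^{p-1})Dw+\langle x\rangle a^p. \tag{4.1}$$
On a subinterval $I'$ of length at most one, it follows that
$$\|w\|_{X(I')}\lesssim R+\Big(\sup_{I'}b\Big)\Big(|I'|(1+R)+\big\||w|^{p-1}Dw\big\|_{\mathcal N(I')}\Big). \tag{4.2}$$

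If $p<p_*$, then $|w|^{p-1}\le C_\delta+\delta|w|^{p_*-1}$ for every $\delta>0$. Choose $\delta$ small, and then $|I'|$ small. A continuity argument gives $\|w\|_{X(I')}\lesssim R$, and the lemma follows.

Now let $p=p_*$. In Case B we have $b(t)\to0$ as $|t|\to\pi/4$, so the same argument works near the endpoints of $J$. We may thus assume that $I$ is compact, and then $b$ is smooth and bounded below on $I$. By (4.2) and a subdivision, a bound $L$ on the $L^{q_*}_{t,x}$ norm of $w$ implies a bound $C(R,L)$ on its $X$ norm. To bound the $L^{q_*}_{t,x}$ norm we use two known results.

- Solutions of $i\partial_tV+\Delta V=b_0F(V)$, with a constant $b_0>0$ and data in $\dot H^1$, are global. Their $L^{q_*}_{t,x}$ norm is bounded in terms of $\|\nabla V(0)\|_2$, locally uniformly in $b_0$ [CKSTT, RV, Vi].
- Suppose that $\tilde w$ solves this equation with an error $g$, that $\|\tilde w\|_{L^\infty\dot H^1}\le R'$ and $\|\tilde w\|_{L^{q_*}_{t,x}}\le L$, and that $\|\nabla g\|_{\mathcal N}$ is small enough in terms of $R'$ and $L$. Then $\tilde w$ is within distance one, in $L^{q_*}_{t,x}$, of the exact solution with the same datum [KV, Theorem 3.8].

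Fix $t_0\in I$. Let $\tilde w$ and $\tilde f$ be the lens transforms of $w(t_0+\cdot)$ and $f(t_0+\cdot)$, on a short interval $[0,\eta]$. The norms of $\tilde w$ are comparable to those of $w$, and $\tilde f$ satisfies (2.2). Moreover
$$i\partial_t\tilde w+\Delta\tilde w=\tilde b(0)F(\tilde w)+g,\qquad g=\tilde b\,F(\tilde w+\tilde f)-\tilde b(0)F(\tilde w),$$
where $\tilde b$ is smooth and $\tilde b(0)=b(t_0)$.

Since $\tilde f$ is bounded, $|F'(\tilde w+\tilde f)-F'(\tilde w)|\le\delta|\tilde w|^{p-1}+C_\delta$. For the term containing $\nabla\tilde f$, we distinguish $|\tilde w|\le a$, $a\le|\tilde w|\le1/\delta$ and $|\tilde w|\ge1/\delta$. We obtain
$$|\nabla g|\lesssim(\delta+\eta)|\tilde w|^{p-1}D\tilde w+C_\delta\big(D\tilde w+\langle x\rangle a^p\big).$$

Let $L_0$ be the bound given by the first result, and put $L=L_0+2$. As long as $\|\tilde w\|_{L^{q_*}_{t,x}}\le L$, we have
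$$\|\nabla g\|_{\mathcal N}\le(\delta+\eta)C(R,L)+C_\delta\,\eta\,(1+R).$$
Choose $\delta$ and then $\eta$ small, independently of $n$ and $t_0$. The second result improves the bound $L$ to $L_0+1$. By continuity, this bound holds on $[0,\eta]$. Finitely many such intervals cover $I$. ∎

### 4.2. Construction of the solution

Let $n'\ge n$. By (2.1), the free parts of $u_n$ and $u_{n'}$ differ by $O(a_n)$, where $a_n=(n+|x|)^{-\sigma}$. Put $\Lambda=a+|w_n|+|w_{n'}|$. For every $\delta>0$,
$$|F(u_n)-F(u_{n'})|\lesssim\Lambda^{p-1}|w_n-w_{n'}|+\delta\Lambda^p+C_\delta a_n^p.$$

Let $I\subset J$ be compact. By Lemma 4.1, $\Lambda^p$ is bounded in $\mathcal N(I)$. Also $\|a_n^p\|_2\to0$, and $\Lambda^{p-1}\lesssim1+|w_n|^{p_*-1}+|w_{n'}|^{p_*-1}$. Divide $I$ into a bounded number of short intervals on which $w_n$ and $w_{n'}$ are small in $L^{q_*}_{t,x}$. The $L^2$ Strichartz estimates then show that $(w_n)$ is a Cauchy sequence in $\mathcal S(I)$.

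The limit $w$ inherits the bounds of Proposition 3.1 and Lemma 4.1, and $u=e^{-itH}u_0^\sharp+w$ solves (3.1). By (4.1) and Duhamel's formula, $w\in C(J;\mathcal H^1)$. The same difference estimate, without the terms in $a_n$, gives uniqueness. Since
$$u-e^{-itH}u_0=w-e^{-itH}v_0,$$
the uniqueness class does not depend on the decomposition of $u_0$.

In Case A this proves parts (1) and (3) of Theorem 1.1. We also have $u(t)\in\Sigma_0+\mathcal H^1=\Sigma$ for all $t$, and uniqueness gives the group property. This proves part (2). In Case B, $U=\mathscr Lu$ is the global solution of (1.2) announced in Theorem 1.2.

### 4.3. Scattering

For $t'=\frac12\tan2t$ we have $e^{-it'\Delta}U(t')=u_0^\sharp+e^{itH}w(t)$. We must therefore study $e^{itH}w(t)$ as $t\to\pi/4$. Negative times are treated in the same way.

If $\alpha\ge2$, then $w\in X(J)$. By (4.1), the function $b\,D(F(u))$ belongs to $\mathcal N(J)$. So $e^{itH}w(t)$ converges in $\mathcal H^1$, which is Theorem 1.2(1).

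Let $\alpha<2$ and $0\le t\le t_1<\pi/4$. Since $b$ is increasing, Proposition 3.1(3) gives
$$|\langle\partial_tw_n(t_1),w_n(t)\rangle|\lesssim b(t_1)^{1/2}b(t)^{1/2}+b(t_1)\lesssim b(t_1),\qquad\Big|\frac d{dt}\|w_n\|_2^2\Big|\lesssim b.$$
Integrating these two bounds, we find
$$\|w_n(t_1)-w_n(t)\|_2^2=\|w_n(t_1)\|_2^2-\|w_n(t)\|_2^2-2\operatorname{Re}\langle w_n(t_1)-w_n(t),w_n(t)\rangle\lesssim\big(\tfrac\pi4-t\big)^{\alpha-1}.$$
We also have
$$\|(e^{it_1H}-e^{itH})w_n(t)\|_2^2\lesssim(t_1-t)\|w_n(t)\|^2_{\mathcal H^1}\lesssim\big(\tfrac\pi4-t\big)^{\alpha-1}.$$
Let $n\to\infty$. Then $e^{itH}w(t)$ converges in $L^2$, at the rate $(\frac\pi4-t)^{(\alpha-1)/2}$. Since $\frac\pi4-t\approx1/t'$, this is (1.6). Theorems 1.2 and 1.4 are proved.

Finally, in the setting of Theorem 1.3, equation (1.2) is globally well-posed in $L^2$ [Ts]. Hence $w_n\to u-e^{-itH}u_0$ in $L^2$, locally uniformly on $J$. The last argument uses only Proposition 3.1(3), and it applies along the subsequence of Lemma 3.4. This proves Theorem 1.3. ∎
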